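# Nil Temperley–Lieb and nilCoxeter algebras of all affine types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green determined the centre, a central localization and the simple modules of a proper quotient of the nil Temperley–Lieb algebra of type $\tilde C_n$. We classify the prime ideals and simple modules of every monomial quotient of every irreducible affine nilCoxeter algebra, over any field. This proves a conjecture of Benson and Lim. For the full nil Temperley–Lieb algebra of each affine type, we compute the localization and the centre modulo nilpotents. We also determine all irreducible Coxeter groups whose nil Temperley–Lieb algebra is finite over its centre.

## 1. Introduction

Let $k$ be a field and $(W,S)$ a Coxeter system with $S$ finite. The *nilCoxeter algebra* $N$ has basis $(u_w)_{w\in W}$, with $u_wu_{w'}=u_{ww'}$ if lengths add and $u_wu_{w'}=0$ otherwise.

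Call $v$ a *factor* of $w$ if $w=avb$ with lengths adding. For a nonempty factor-closed set $X\subseteq W$, let $N_X$ be the quotient of $N$ by the span of the $u_w$ with $w\notin X$.

For $3\le m_{st}<\infty$, let $w_{st}$ be the longest element of $\langle s,t\rangle$. The elements with no factor $w_{st}$ form the set $FC$ of fully commutative elements [S1]. The *nil Temperley–Lieb algebra* of [BJN] is $\mathrm{nTL}(W)=N_{FC}$.

### Previous results

* Green [G1] studied a proper quotient $T(n)=N_X$ of $\mathrm{nTL}(\tilde C_n)$. He proved that it acts faithfully on $k[q^{\pm1}]^{2^n}$, that it is free of rank $4^n$ over its centre $k[Q]$, and that $T(n)[Q^{-1}]\cong M_{2^n}(k[q^{\pm1}])$. For $k=\bar k$ he classified the finite-dimensional simple modules, and the finite-dimensional indecomposables on which $Q$ is invertible.
* In type $\tilde A$, Benkart and Meinel [BM] found the centre of $\mathrm{nTL}(W)$, and Meinel [M] studied its representations. I claim nothing new for that algebra.
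* Benson and Lim [BL] treated $N$ in type $\tilde A_{n-1}$. They found its centre and proved that it is prime and Noetherian, of PI degree $n!$. They conjectured [BL, Conjecture 1.5] that, over an algebraically closed field of characteristic zero, simple modules have one-dimensional weight spaces and hence multinomial dimensions. They verified this for $n\le4$.
* The fully commutative elements of the affine groups were classified case by case in [BJN]. Nadeau [N] determined the growth of $\mathrm{nTL}(W)$ for all $W$.

### Notation

Let $\Phi\subset V^*$ be an irreducible reduced crystallographic root system. Its simple roots $\alpha_i$, $i\in I=\{1,\dots,n\}$, are numbered as in Bourbaki. Let $\theta$ be its highest root, $W_0$ its Weyl group and $L\subset V$ its coroot lattice. Except in Theorem C, $W=L\rtimes W_0$, with $S=\{s_0,\dots,s_n\}$ and translations $t_\mu$.

We use the standard alcove geometry [H, Ch. 4], and identify $w$ with the image under $w$ of the fundamental alcove. For $\alpha\in\Phi^+$, let $h_\alpha(w)$ be the integer part of $\alpha$ on the alcove $w$.

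For dominant $\lambda\in L$ put $z_\lambda=\sum_{\mu\in W_0\lambda}u_{t_\mu}$. Fix an integer $f\ge1$ such that all $\lambda_j=f\varpi_j^\vee$ lie in $L$, where the $\varpi_j^\vee$ are the fundamental coweights. Put $z_j=z_{\lambda_j}$.

For $J\subseteq I$, let $\Phi_J$, $W_J$, $L_J$ be the parabolic subsystem, its Weyl group and its coroot lattice. Put
$$d_J=[W_0:W_J],\qquad \lambda_J=\sum_{j\notin J}\lambda_j,\qquad z_J=z_{\lambda_J},\qquad R_J=k[L/L_J].$$
Thus $R_J$ is a Laurent polynomial ring in $n-|J|$ variables. Define the *tube*
$$T_J=\{p\in V:0<\alpha(p)<1\text{ for all }\alpha\in\Phi_J^+\}$$
and the set
$$X_J=\{x^{-1}y:\ x,y\text{ alcoves in }T_J,\ h_\alpha(x)\le h_\alpha(y)\text{ for all }\alpha\in\Phi^+\}.$$

### Results

**Theorem A.**

1. The centre of $N$ has basis $(z_\lambda)$, and $z_\lambda z_\mu=z_{\lambda+\mu}$. The algebra $N$ is a finite module over $k[z_1,\dots,z_n]$, and is prime of PI degree $|W_0|$.
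2. For every $J$ we have $N[z_J^{-1}]\cong M_{d_J}(N_J)$, where $N_J$ is the skew group algebra of $L/L_J$ over the nilCoxeter algebra of $L_J\rtimes W_J$. The kernel of the resulting map $\pi_J:N\to M_{d_J}(R_J)$ is spanned by the $u_w$ with $w\notin X_J$.
3. Let $X$ be nonempty and factor-closed. The prime ideals of $N_X$ correspond bijectively to the pairs $(J,\mathfrak p)$ with $X_J\subseteq X$ and $\mathfrak p\in\operatorname{Spec}R_J$. The simple $N_X$-modules are, without repetition, the modules $(R_J/\mathfrak m)^{d_J}$ with $X_J\subseteq X$ and $\mathfrak m$ maximal.
4. The Jacobson radical of $N_X$ is nilpotent. It is spanned by the $u_w$ with $w\in X\setminus\bigcup_{X_J\subseteq X}X_J$.
5. If $k=\bar k$, every simple $N$-module is a direct sum of one-dimensional weight spaces for the commutative algebra spanned by the $u_{t_\mu}$. The stabilizers in $W_0$ of its weights are the conjugates of $W_J$.

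Part 5 proves the Benson–Lim conjecture, in every characteristic and every type.

Call $i\in I$ *special* if it appears in the following table. Here $d_i=d_{I\setminus\{i\}}$. Types $E_8$ and $F_4$ have no special nodes.

| $\Phi$ | $i$ | $d_i$ | $c_i$ | $e_i$ |
|---|---|---|---|---|
| $A_n$ | any | $\binom{n+1}{i}$ | $n+1$ | 1 |
| $B_n$, $n\ge3$ | $1$ | $2n$ | $2n-1$ | 1 |
| $B_n$, $n\ge3$ | $n$ | $2^n$ | $2n$ | 1 |
| $C_n$, $n\ge2$ | $1$ | $2n$ | $2n$ | 1 |
| $C_n$, $n\ge2$ | $n$ | $2^n$ | $n+1$ | 2 |
| $D_n$, $n\ge4$ | $1$ | $2n$ | $2n-2$ | 1 |
| $D_n$, $n\ge4$ | $n-1,\ n$ | $2^{n-1}$ | $2n-2$ | 1 |
| $E_6$ | $1,\ 6$ | 27 | 12 | 1 |
| $E_7$ | $7$ | 56 | 18 | 1 |
| $G_2$ | $1$ | 6 | 5 | 2 |

**Theorem B.** Let $A=\mathrm{nTL}(W)$ and $z=z_1+\dots+z_n$. Let $i$ range over the special nodes.

1. The maps $\pi_i=\pi_{I\setminus\{i\}}$ induce an isomorphism
$$A[z^{-1}]\cong\prod_i M_{d_i}(k[q^{\pm1}]).$$
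Both $A/zA$ and $\operatorname{rad}A$ are finite-dimensional.
2. The finite-dimensional indecomposable $A$-modules with a nontrivial composition factor are, without repetition, the modules $(k[q^{\pm1}]/(g^m))^{d_i}$. Here $m\ge1$ and $g\ne q$ is a monic irreducible polynomial. The simple modules are the trivial module and those with $m=1$.
3. There are elements $Q_{i,r}$ of degree $rc_i$, given explicitly in §5, such that
$$Z(A)=k\ \oplus\ \bigoplus_i\bigoplus_{r\ge e_i}kQ_{i,r}\ \oplus\ \bigl(Z(A)\cap\operatorname{rad}A\bigr).$$
These central elements satisfy $Q_{i,r}Q_{j,r'}=\delta_{ij}Q_{i,r+r'}$.
4. The quotient $A^{(i)}=A/\ker\pi_i$ acts faithfully on $k[q^{\pm1}]^{d_i}$, and $Q=Q_{i,1}$ acts as $q$. It is free of rank $d_i^2$ over its centre $k[Q]$, and $A^{(i)}[Q^{-1}]\cong M_{d_i}(k[q^{\pm1}])$.

Green's algebra is $A^{(n)}$ in type $\tilde C_n$, one row of the table (see the end of §5). The full algebra of that type has a second family of simple modules, of dimension $2n$ when $k=\bar k$. Its centre modulo nilpotents is the subring $k[P,Q^2,Q^3]$ of $k[P,Q]/(PQ)$. I do not compute the dimension of the finite-dimensional nilpotent summand in part 3.

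**Theorem C.** For any irreducible Coxeter system of finite rank, the following are equivalent:

1. $\mathrm{nTL}(W)$ is a finite module over its centre;
2. $\mathrm{nTL}(W)$ is right Noetherian;
3. $W$ is affine or $FC$ is finite.

Localizing to a Levi subgroup is an idea familiar from pro-$p$ Iwahori–Hecke algebras [V]. Section 5 uses the numbers game for minuscule elements [P, S2], and its tubes play the role of Green's full heaps [G2]. The proofs of Theorems A and B do not depend on those works.

## 2. The localization theorem

Fix $J$. Write $T=T_J$, $\lambda=\lambda_J$, $\Psi=\Phi^+\setminus\Phi_J$ and $G=L\rtimes W_J$. The roots in $\Phi_J$ vanish on $\lambda$, and those in $\Psi$ are positive on it. Call a wall *vertical* if its root lies in $\Phi_J$, and *transverse* otherwise.

The group $G$ permutes the vertical walls. Its normal subgroup $L_J\rtimes W_J$ acts simply transitively on the components of their complement. So $G=(L_J\rtimes W_J)\rtimes\Omega$, where $\Omega\cong L/L_J$ is the stabilizer of $T$ in $G$.

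For $g\in G$, let $\ell_J(g)$ count the vertical walls separating $1$ from $g$. The algebra $N_J$ has basis $(v_g)_{g\in G}$, with $v_gv_{g'}=v_{gg'}$ if $\ell_J$ adds and $v_gv_{g'}=0$ otherwise. It is graded by $\ell_J$. Its positive part $N_J^+$ is generated as an ideal by the $v_r$, where $r$ is a reflection in a wall of $T$. We have $N_J/N_J^+=k[\Omega]=R_J$. The element $v_{t_\lambda}$ is a central unit of $N_J$.

Let $D$ be the set of $x\in W_0$ whose alcove lies in $T$. It is a set of representatives for $W_J\backslash W_0$, hence for $G\backslash W$. The alcoves in $T$ are the $\omega x$ with $\omega\in\Omega$ and $x\in D$.

Write $x\preceq y$ if $h_\alpha(x)\le h_\alpha(y)$ for all $\alpha\in\Psi$. This relation is invariant under left multiplication by $G$, because $W_J$ permutes $\Psi$ and
$$h_\alpha(t_\mu ax)=\alpha(\mu)+h_{a^{-1}\alpha}(x)\qquad(a\in W_J,\ \alpha\in\Psi).\tag{1}$$

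For $w\in W$ and $x\in D$, write $xw=gy$ with $g\in G$ and $y\in D$. Define
$$\varphi_J(u_w)=\sum_{x\in D,\ x\preceq xw}v_gE_{xy}\ \in M_{d_J}(N_J),$$
where the $E_{xy}$ are the matrix units indexed by $D$.

**Lemma 2.1.** $\varphi_J$ is an algebra homomorphism.

*Proof.* Clearly $\varphi_J(1)=1$. Write $xw=gy$ and $yw'=g'y'$. Row $x$ of $\varphi_J(u_w)\varphi_J(u_{w'})$ is $v_{gg'}E_{xy'}$ if
$$x\preceq xw\preceq xww'\quad\text{and}\quad\ell_J(gg')=\ell_J(g)+\ell_J(g'),$$
and is zero otherwise.

The first condition says that $x\preceq xww'$ and that no transverse wall separates $xw$ from both $x$ and $xww'$. These three alcoves lie in $gT$, $T$ and $gg'T$ respectively. So the second condition says that no vertical wall separates $xw$ from both of the others.

Together, the conditions say that $x\preceq xww'$ and $\ell(ww')=\ell(w)+\ell(w')$. This gives row $x$ of $\varphi_J(u_wu_{w'})$. ∎

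Each $z_\mu$ is central in $N$. Indeed, $wt_\nu=t_{\bar w\nu}w$, where $\bar w$ is the linear part of $w$, and $\ell(t_\nu)=\sum_{\alpha>0}|\alpha(\nu)|$ is $W_0$-invariant. Hence $u_wu_{t_\nu}=u_{t_{\bar w\nu}}u_w$.

The matrix $\varphi_J(u_{t_\nu})$ is diagonal. Its $(x,x)$ entry is $v_{t_{x\nu}}$ if all roots in $\Psi$ are nonnegative on $x\nu$, and is zero otherwise.

For dominant $\mu$, the elements of $W_0\mu$ on which $\Psi$ is nonnegative are exactly those of $W_J\mu$. This is because the condition is $W_J$-invariant, and a $J$-dominant vector satisfying it is dominant. Consequently
$$\varphi_J(z_\mu)=\Bigl(\sum_{\nu\in W_J\mu}v_{t_\nu}\Bigr)1,\qquad \varphi_J(u_{t_{x^{-1}\lambda}})=v_{t_\lambda}E_{xx},\qquad\varphi_J(z_J)=v_{t_\lambda}1.\tag{2}$$

**Proof of Theorem A(2).** By (2), $\varphi_J$ extends to $N[z_J^{-1}]$.

*Surjectivity.* Let $g\in G$ and $x,y\in D$. For large $m$ we have $x\preceq t_{m\lambda}gy$. With $w=x^{-1}t_{m\lambda}gy$, this gives
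$$\varphi_J(u_{t_{x^{-1}\lambda}}u_w)=v_{t_\lambda}^{m+1}v_gE_{xy}.$$
So $v_gE_{xy}$ lies in the image of $N[z_J^{-1}]$.

*Injectivity.* The term $v_gE_{xy}$ can occur in $\varphi_J(u_w)$ only for $w=x^{-1}gy$. So $\ker\varphi_J$ is spanned by basis elements. It suffices to show that $z_Ju_w\ne0$ implies $\varphi_J(u_w)\neq0$.

If $z_Ju_w\neq 0$, then $u_{t_{x^{-1}\lambda}}u_w\ne0$ for some $x\in D$. So $x$ lies on a minimal gallery from $t_{-\lambda}x$ to $xw$. For $\alpha\in\Psi$ we have $h_\alpha(t_{-\lambda}x)<h_\alpha(x)$, which forces $h_\alpha(x)\le h_\alpha(xw)$. Thus $x\preceq xw$ and $\varphi_J(u_w)\ne0$.

*The kernel of $\pi_J$.* Define $\pi_J$ as $\varphi_J$ followed by reduction modulo $N_J^+$. Then
$$\pi_J(u_w)=\sum\omega E_{xy},\quad\text{over }x,y\in D,\ \omega\in\Omega\text{ with }x\preceq xw=\omega y.\tag{3}$$
This is nonzero exactly when $w\in X_J$, and different $w$ have no term in common. This gives the kernel. It also shows that $X_J$ is factor-closed. ∎

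## 3. Centre, primes and simple modules

For $j\in J$ put $\zeta_j=\sum_{\nu\in W_J\lambda_j}v_{t_\nu}\in N_J^+$, so that $\varphi_J(z_j)=\zeta_j1$.

**Lemma 3.1.** If $\ell_J(g)$ is sufficiently large, then $v_g\in\zeta_jN_J$ for some $j\in J$.

*Proof.* Choose $a\in W_J$ such that $\Phi_J^+$ is positive on the alcove $ag$. The number of vertical walls separating $a$ from $ag$ is $\ell_J(g)$, and $h_\alpha(a)\in\{0,-1\}$. So if $\ell_J(g)$ is large, then $\alpha_j>2f$ on $ag$ for some $j\in J$. For every $\alpha\in\Phi_J^+$ we then have
$$h_\alpha(a)\le h_\alpha(t_{2\lambda_j}a)\le\alpha(2\lambda_j)\le h_\alpha(ag).$$
Put $\nu=a^{-1}\lambda_j$ and apply $a^{-1}$. We find that no vertical wall separates $t_{2\nu}$ from both $1$ and $g$. Hence $v_g\in v_{t_{2\nu}}N_J$.

For $\nu'\in W_J\nu$, the product $v_{t_{\nu'}}v_{t_\nu}$ is nonzero exactly when $\alpha(\nu)\alpha(\nu')\ge0$ for all $\alpha\in\Phi_J$. In that case a closed $W_J$-chamber containing $\nu+\nu'$ contains both $\nu$ and $\nu'$, so $\nu'=\nu$. Thus $v_{t_{2\nu}}=\zeta_jv_{t_\nu}$. ∎

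**Proof of A(1).** Lemma 3.1 for $J=I$, with induction on length, shows that $N$ is finite over $k[z_1,\dots,z_n]$. In particular $N$ is Noetherian.

Let $w\in W$ and let $p$ lie in the fundamental alcove. Choose $x\in W_0$ making $x(wp-p)$ dominant. Then $h_\alpha(x)\le h_\alpha(xw)$ for all $\alpha>0$. So $X_\emptyset=W$, and $N$ embeds in its central localization $M_{|W_0|}(k[L])$. Hence $N$ is prime of PI degree $|W_0|$.

By (2), this embedding sends $z_\mu$ to the scalar $t_\mu$, which gives the product rule. Any central element maps to a scalar matrix. By (3), its $(1,1)$ entry involves only $t_\mu$ with $\mu$ dominant. So it is a linear combination of the $z_\mu$. ∎

**Proof of A(3)–(5).** Let $P$ be a prime ideal of $N$ and put $J=\{j:z_j\in P\}$. The element $z_J=\prod_{j\notin J}z_j$ is not in $P$. By A(2), $P=\varphi_J^{-1}(M_{d_J}(P'))$ for a unique prime $P'$ of $N_J$.

This $P'$ contains every $\zeta_j$ with $j\in J$. By Lemma 3.1 it contains a power of $N_J^+$, and hence $N_J^+$ itself. Therefore
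$$P=P(J,\mathfrak p):=\pi_J^{-1}(M_{d_J}(\mathfrak p))$$
for a unique prime $\mathfrak p$ of $R_J$. Conversely, each $P(J,\mathfrak p)$ is prime by A(2). By (2), it contains $z_j$ exactly when $j\in J$, so it determines $J$.

The nonzero entries in (3) are units. So $u_w\in P(J,\mathfrak p)$ if and only if $w\notin X_J$. Hence $P(J,\mathfrak p)$ gives a prime of $N_X$ if and only if $X_J\subseteq X$.

The annihilator of a simple module is some $P(J,\mathfrak p)$. By Schur's lemma, $z_J$ acts invertibly on the module. It is therefore a simple $M_{d_J}(R_J)$-module, so it has the form $(R_J/\mathfrak m)^{d_J}$.

Conversely, $(R_J/\mathfrak m)^{d_J}$ is finite-dimensional, so $z_J^{-1}$ acts on it as a polynomial in $z_J$. It is therefore simple over $N$. Its annihilator $P(J,\mathfrak m)$ determines $(J,\mathfrak m)$. This proves A(3).

The maximal ideals of $R_J$ intersect in zero. So the Jacobson and prime radicals of $N_X$ both equal the image of $\bigcap_{X_J\subseteq X}\ker\pi_J$. The prime radical of a Noetherian ring is nilpotent. This proves A(4).

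Finally let $k=\bar k$, and let $\chi:R_J\to k$ have kernel $\mathfrak m$. The element $u_{t_\nu}$ acts on the basis vector indexed by $x\in D$ as the scalar $\chi(t_{x\nu})$ if $x\nu$ is dominant and killed by $\Phi_J$, and as zero otherwise. Among the $\nu\in W_0\lambda_J$, this weight is nonzero only at $\nu=x^{-1}\lambda_J$. So the $d_J$ weights are distinct, and the stabilizer of this one lies in $x^{-1}W_Jx$. That group fixes the support of the weight pointwise, so it is the whole stabilizer. ∎

## 4. Localizing the nil Temperley–Lieb algebra

For a face $F$ of codimension two, let $\Phi_F$ be the set of roots of the walls through $F$. It is a rank two subsystem, closed under addition in $\Phi$. The alcoves around $F$ form a coset $x\langle s,t\rangle$.

Call $F$ a *braid face* if $\Phi_F$ is irreducible, that is, if $m_{st}\ge3$. Opposite alcoves at such a face have the form $y$, $yw_{st}$. They are separated exactly by the walls through $F$.

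**Lemma 4.1.** $X_J\subseteq FC$ if and only if no braid face $F$ has $\Phi_F\cap\Phi_J=\emptyset$.

*Proof.* Since $X_J$ is factor-closed, $X_J\not\subseteq FC$ if and only if some $w_{st}$ lies in $X_J$. If $x$ and $xw_{st}$ both lie in $T$, then no wall through their common braid face is vertical.

Conversely, suppose that a braid face $F$ lies on no vertical wall. Applying an element of $G$, we may assume $F\subset T$. For $p\in F$ and small $\delta>0$, the points $p-\delta\lambda$ and $p+\delta\lambda$ lie in opposite alcoves $y\preceq yw_{st}$ of $T$. So $w_{st}\in X_J$. ∎

**Lemma 4.2.** For $J\ne I$, we have $X_J\subseteq FC$ if and only if $J=I\setminus\{i\}$ with $i$ special.

*Proof.* Let $i$ be special and $\Phi\ne G_2$. Then either all roots have $\alpha_i$-coefficient at most $1$, or all coroots have $\alpha_i^\vee$-coefficient at most $1$. Suppose that $\Phi_F$ is irreducible and disjoint from $\Phi_J$, with base $\beta,\gamma\in\Phi^+$. The root $\beta+\gamma$ and the coroot $\beta^\vee+\gamma^\vee$ both have coefficient at least $2$, a contradiction.

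In $G_2$, every closed irreducible subsystem of rank two contains the long root $\alpha_2$. This settles $i=1$.

For every other $J\ne I$ we exhibit a braid face with $\Phi_F\cap\Phi_J=\emptyset$. If $\Pi\subseteq V^*$ is a plane spanned by roots, then a generic point of $\Pi^\perp$ lies in a face with $\Phi_F=\Phi\cap\Pi$.

Suppose that two distinct nodes $i,j$ lie outside $J$. Let $\beta$ be the sum of the simple roots on the Dynkin path from $i$ to $j$, omitting $\alpha_j$. Take $\Pi=\langle\beta,\alpha_j\rangle$.

Now let $J=I\setminus\{i\}$ with $i$ not special. Outside $G_2$, a subsystem of type $A_2$ is the full intersection of $\Phi$ with its plane. So there it suffices to find one with no root vanishing on $\varpi_i^\vee$.

* In types $D$ and $E$, the $\alpha_i$-coefficient of $\theta$ is at least $2$. Building $\theta$ by adding one simple root at a time gives a root $\beta$ with coefficient $1$ such that $\beta+\alpha_i$ is a root. Use $\beta,\ \alpha_i,\ \beta+\alpha_i$.
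* In $B_n$ and $C_n$ with $1<i<n$, and in $F_4$ with $i\le3$, use $\epsilon_1-\epsilon_n,\ \epsilon_2+\epsilon_n,\ \epsilon_1+\epsilon_2$.
* In $F_4$ with $i=4$, use $\frac12(1,1,1,1),\ \frac12(1,-1,-1,-1),\ \epsilon_1$.

In $G_2$ with $i=2$, take the vertex $F=\varpi_1^\vee/3$, where $\Phi_F$ consists of the long roots. ∎

**Proposition 4.3.** Let $J\ne I$. Then $A[z_J^{-1}]\cong M_{d_J}(R_J)$ via $\pi_J$ if $X_J\subseteq FC$, and $A[z_J^{-1}]=0$ otherwise.

*Proof.* By A(2), $A[z_J^{-1}]\cong M_{d_J}(N_J/\mathfrak b)$, where $\mathfrak b$ is generated by the entries of the matrices $\varphi_J(u_{w_{st}})$. If $X_J\not\subseteq FC$, one of these entries is a unit. Otherwise $\mathfrak b\subseteq N_J^+$. We must then show that $v_r\in\mathfrak b$ for the reflection $r$ in each wall $H$ of $T$.

Choose $p$ in the open facet of $T$ on $H$, such that the line $p+\mathbb R\lambda$ meets no intersection of walls of codimension at least three. This excludes only countably many proper affine subspaces of $H$.

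The set $\Psi$ spans $V^*$, since it contains the sums of simple roots along all Dynkin paths starting outside $J$. So some $\beta\in\Psi$ is not orthogonal to the root of $H$. Slide $p$ along the line until $\beta(p)\in\mathbb Z$. Now $p$ lies in a braid face whose only vertical wall is $H$.

Choose $\xi$ near $\lambda$, with $\Psi$ positive on $\xi$, that points out of $T$ through $H$. For small $\delta>0$, the points $p-\delta\xi$ and $p+\delta\xi$ lie in opposite alcoves $y\subset T$ and $yw_{st}\subset rT$, with $y\preceq yw_{st}$.

Write $y=\omega x$ and $yw_{st}=r\omega'x'$, with $\omega,\omega'\in\Omega$ and $x,x'\in D$. The $(x,x')$ entry of $\varphi_J(u_{w_{st}})$ is $v_\omega^{-1}v_rv_{\omega'}$. Hence $v_r\in\mathfrak b$. ∎

**Proof of B(1) and B(2).** Let $C$ be the image of $k[z_1,\dots,z_n]$ in $A$. By Lemma 4.2 and Proposition 4.3, $z_j$ is nilpotent in $C$ for nonspecial $j$, and $z_jz_{j'}$ is nilpotent for $j\ne j'$.

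So in $\operatorname{Spec}C$, the open set $z\ne0$ is the disjoint union of the open sets $z_i\ne0$ with $i$ special, and its complement is a single point. Hence
$$A[z^{-1}]=\prod_iA[z_i^{-1}]\cong\prod_iM_{d_i}(k[q^{\pm1}]),$$
and every $C/z^mC$ is finite-dimensional. So is $A/zA$, since $A$ is finite over $C$.

By A(4), $\operatorname{rad}A$ lies in the kernel of $A\to A[z^{-1}]$. This kernel is a finite $C$-module killed by a power of $z$, so it is finite-dimensional.

The list of simple modules follows from A(3) and Lemma 4.2. On a finite-dimensional indecomposable module, $z$ is nilpotent or invertible. In the first case all composition factors are trivial, because $z$ is invertible on every other simple module. The modules in the second case are the finite-dimensional indecomposable $A[z^{-1}]$-modules. Morita equivalence and the structure theorem for modules over $k[q^{\pm1}]$ give the list. ∎

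## 5. The centre of the nil Temperley–Lieb algebra

Fix a special node $i$ and put $J=I\setminus\{i\}$. Let $\omega$ be the generator of $\Omega\cong\mathbb Z$ corresponding to $\alpha_i^\vee$, and write $q$ for its image in $R_J$. By (1), $\omega$ increases $\sum_{\alpha\in\Psi}h_\alpha$ by
$$c_i=\sum_{\alpha\in\Psi}\alpha(\alpha_i^\vee)=2-\sum_{\alpha\in\Phi_J^+}\alpha(\alpha_i^\vee)>0.$$
These are the numbers in the table. Since $t_\lambda\in\Omega$ also increases that sum, $t_\lambda=\omega^\kappa$ with $\kappa>0$.

**Lemma 5.1.** $x\preceq\omega x$ for every alcove $x$ in $T$.

*Proof.* By §4, $T$ contains no braid face. So the alcoves around any codimension two face in $T$ are $y,ys,yt,yst$ with $st=ts$. One of the two walls through it carries two facets of type $s$, and the other carries two of type $t$.

Let $H$ be a transverse wall. Following a generic segment in the convex set $H\cap T$, we see that all facets in $H\cap T$ have the same type. Also, distinct walls that meet in $T$ have different types.

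The walls $H$ and $\omega H$ have the same type. They are distinct, because $\omega^\kappa=t_\lambda$ moves $H$. So they do not meet in $T$.

The tube is a cylinder in the direction $\lambda$, which we regard as upward. Each transverse wall is a graph over its connected base. Thus, within $T$, the wall $\omega H$ lies wholly above or wholly below $H$. The map $\omega$ preserves the upward direction, and $\omega^\kappa H$ is above $H$. So $\omega H$ is above $H$.

If $x$ is above $H$, then $\omega x$ is above $\omega H$, hence above $H$. This holds for every transverse $H$, which proves the lemma. ∎

A *forward path* is a gallery in $T$ that increases for $\preceq$ at every step. Forward paths are minimal galleries. Conversely, every minimal gallery between alcoves $x\preceq y$ of $T$ is a forward path.

For $x\in D$ put $p_x=x^{-1}\omega x$. By Lemma 5.1, $p_x^r$ lies in $X_J$ and has length $rc_i$. The element $p_x$ has infinite order, so it involves every generator. Define
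$$Q_{i,r}=\sum_{x\in D}u_{p_x^r}\qquad(r\ge1).$$
Call $w\in X_J$ *long* if it has a factor $p_x^{e_i}$ for some $x\in D$.

**Lemma 5.2.**

* (a) A forward path spelling $p_x$ starts in $\Omega x$. Hence $\pi_i(Q_{i,r})=q^r1$.
* (b) The $u_w$ with $w$ long span a two-sided ideal $\mathfrak a_i$ of $A$.

*Proof for $\Phi\neq G_2$.* Identify $V$ with $V^*$ by an invariant inner product. Put $\alpha'=\alpha^\vee$ for all roots in the cases $(B_n,n)$ and $(C_n,1)$, and $\alpha'=\alpha$ otherwise. A positive multiple $\lambda'$ of $\lambda$ satisfies $(\alpha',\lambda')=1$ for all $\alpha\in\Psi$.

Let $a_{s_j}=\alpha_j'$ for $j\in I$, and $a_{s_0}=-\theta'$. These are inward normals of the fundamental alcove. Put
$$\varepsilon_s(y)=-(\bar ya_s,\lambda')\in\{0,\pm1\},\qquad b_{st}=-2(a_s,a_t)/(a_t,a_t).$$
For $s\ne t$ the $b_{st}$ are nonnegative integers. The multiset $\{b_{st},b_{ts}\}$ is $\{0,0\}$, $\{1,1\}$, $\{1,2\}$ or $\{2,2\}$ according as $m_{st}=2,3,4$ or $\infty$.

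For $y$ in $T$, the step $y\to yt$ is forward exactly when $\varepsilon_t(y)=1$. By the reflection formula, this step changes $\varepsilon_t$ to $-1$ and adds $b_{st}$ to every other $\varepsilon_s$. The vector $\varepsilon(y)$ determines $\bar y^{-1}\lambda$, and hence the orbit $\Omega y$.

(a) Every $s$ occurs in $p_x$. The initial value of $\varepsilon_s$ must be $1-\sum b_{st}$, summed over the letters $t$ before the first $s$. So the word determines the initial orbit.

(b) We first show:

> $(*)$ If $m_{st}=4$ and $b_{ts}=2$, then $t$ occurs at least twice in $p_x^{e_i}$.

This is clear if $e_i=2$. Otherwise let $\nu_s\ge1$ count the occurrences of $s$ in $p_x$. Since $\varepsilon(\omega x)=\varepsilon(x)$, we have $2\nu_t=\sum_{s\ne t}b_{ts}\nu_s$ for every $t$. For $(B_n,1)$ and $(C_n,1)$, the node $t$ in $(*)$ has a second neighbour, so $2\nu_t\ge3$. For $(B_n,n)$ we have $t=s_n$, and the equations give $\nu_{s_n}=\dots=\nu_{s_2}=2\nu_{s_0}$. This proves $(*)$.

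Now let a long element $w$ be spelled by a forward path ending at $y$, and let $s\in S$. If $\varepsilon_s(y)=1$, then $u_wu_s=u_{ws}$ and $ws$ is long. We show that $u_wu_s=0$ in $A$ in the other two cases.

If $\varepsilon_s(y)=-1$, every letter after the last $s$ commutes with $s$. So $u_wu_s=0$.

If $\varepsilon_s(y)=0$, exactly one letter $t$ after the last $s$ fails to commute with $s$, and $b_{st}=1$. If $m_{st}=3$, commutations produce the factor $sts$ in the word for $ws$.

Otherwise $m_{st}=4$ and $b_{ts}=2$. By $(*)$ there is a previous occurrence of $t$. Between these two consecutive occurrences $\varepsilon_t$ rises by exactly $2$, and the last $s$ accounts for all of this. So the word for $ws$ ends in
$$t\,U_0\,s\,U_1\,t\,U_2\,s,$$
where the letters of $U_0$ and $U_1$ commute with $t$, and those of $U_1$ and $U_2$ commute with $s$. This is commutation equivalent to $U_0U_1\,tsts\,U_2$, so $u_wu_s=0$.

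Reading paths backwards and replacing $\varepsilon$ by $-\varepsilon$ leaves the rules unchanged. This gives the same result for $u_su_w$.

*Proof for $G_2$.* Write $a=s_0$, $b=s_2$, $c=s_1$, so that $m_{ab}=3$, $m_{bc}=6$ and $m_{ac}=2$. Record the orbit $\Omega y$ by the values of $(\theta,-\alpha_2,-\alpha_1)$ on $\bar y^{-1}\varpi_1^\vee$. The six orbits are
$$P_1=(3,0,-1),\quad P_2=(-3,3,-1),\quad P_3=(0,-3,2),\quad P_{7-j}=-P_j.$$
The identity lies in $P_1$. A step $a$, $b$ or $c$ is forward when the corresponding coordinate is positive. So the forward steps are
$$P_1\xrightarrow{a}P_2\xrightarrow{b}P_3\xrightarrow{c}P_4\xrightarrow{b}P_5\xrightarrow{c}P_1,\qquad P_5\xrightarrow{a}P_6\xrightarrow{c}P_2.$$
The elements $p_x$ for $P_1,\dots,P_6$ are
$$abcbc,\quad bcbca,\quad cbcab,\quad bcabc,\quad cabcb,\quad cbcba.$$
Each can be read only from its own vertex. This proves (a).

Up to the relation $ac=ca$, a path of length at least $10$ arriving at $P_1,\dots,P_6$ ends respectively in
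$$cbcbc,\quad ac,\quad ab,\quad abc,\quad b,\quad ba.$$
In each case, appending a letter that is not a forward step produces a square, $aba$, $bab$ or $cbcbcb$, up to commutation. The map $P_j\mapsto P_{7-j}$ reverses all arrows and keeps their labels, which handles left multiplication. This proves (b). ∎

**Proof of B(3).** By A(2), $\pi_i$ is injective on the ideal $\mathfrak a_i$. For $r\ge e_i$, the element $Q_{i,r}$ lies in $\mathfrak a_i$ and has scalar image $q^r$. Its commutators therefore lie in $\mathfrak a_i\cap\ker\pi_i=0$, so it is central. In the same way, $Q_{i,r}Q_{i,r'}=Q_{i,r+r'}$.

Let $j\ne i$ be special. Since $\pi_i(z_j)=0$, we have $z_j\mathfrak a_i=0$. Since $\pi_j(z_j)$ is a unit, $\pi_j(\mathfrak a_i)=0$. Hence $\mathfrak a_i\mathfrak a_j\subseteq\mathfrak a_j\cap\ker\pi_j=0$.

The centre is graded by length. Let $y$ be central and homogeneous of positive degree. By B(1), $\pi_i(y)$ is a scalar matrix. By (3), its $(1,1)$ entry is zero unless $\deg y=rc_i$ for some $r\ge1$. In that case the entry is $\gamma q^r$, where $\gamma$ is the coefficient of $u_{\omega^r}$ in $y$.

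We claim that $\gamma=0$ if $r=1$ and $e_i=2$. There are two cases.

* For $(C_n,n)$, we have $\varepsilon(1)=(1,0,\dots,0,-1)$. The word $s_0s_1\cdots s_n$ gives a forward path of length $c_n$ returning to this vector. So $\omega=s_0s_1\cdots s_n$. Put $s=s_{n-1}$.
* For $G_2$, we have $\omega=abcbc$. Put $s=b$.

In both cases, appending $s$ gives the unique reduced word of a fully commutative element, and this word does not begin with $s$. So the coefficient of $u_{\omega s}$ is $\gamma$ in $yu_s$ and $0$ in $u_sy$. This proves the claim.

We can therefore subtract from $y$ a combination of the central $Q_{i,r}$ to obtain an element of positive degree killed by every $\pi_i$. By A(4) and Lemma 4.2, this element lies in $\operatorname{rad}A$. Applying the augmentation and the maps $\pi_i$ shows that the sum in B(3) is direct. ∎

**Proof of B(4).** The map $\pi_i$ embeds $A^{(i)}$ in $M_{d_i}(k[q^{\pm1}])$. It sends $Q$ to $q$ and $z_J$ to $q^\kappa$. So $A^{(i)}[Q^{-1}]$ is the whole matrix ring, by Proposition 4.3.

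A central element is therefore scalar, and by (3) its $(1,1)$ entry lies in $k[q]$. Thus the centre is $k[Q]$. By A(1), $A^{(i)}$ is a finite $k[Q]$-module. It is torsion-free, hence free, and localizing shows that its rank is $d_i^2$. ∎

**Green's algebra.** The algebra $T(n)=N_X$ embeds in its localization $M_{2^n}(k[q^{\pm1}])$ by [G1], so it is prime. The proof of A(3) then gives $X=X_J$ for some $J$. Since $X$ is an infinite subset of $FC$, this $J$ is $I\setminus\{1\}$ or $I\setminus\{n\}$. The set $X_{I\setminus\{1\}}$ contains $t_{\theta^\vee}=s_0s_1\cdots s_n\cdots s_1$, whereas $u_{s_{n-1}}u_{s_n}u_{s_{n-1}}=0$ in $T(n)$. Hence $T(n)=A^{(n)}$.

## 6. Proof of Theorem C

Theorem A(1) gives (3)⇒(1), and the Artin–Tate lemma gives (1)⇒(2). For (2)⇒(3) we use two published results.

* A right Noetherian $\mathbb N$-graded algebra with finite-dimensional components has subexponential growth [SZ].
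* If $W$ is irreducible, the number of fully commutative elements of length $\ell$ grows exponentially unless $FC$ is finite, $W$ is affine, or $W$ has type $Z_3$ or $Z_6$ [N, Theorem 1.2]. Here $Z_3$ is the path with edge labels $3,7$, and $Z_6$ is the path with edge labels $3,3,4,3,3$.

It remains to exclude $Z_3$ and $Z_6$. In each we give fully commutative elements $w_m$, $m\ge1$, none of which is a left factor of another. The right ideal generated by the $u_{w_m}$ is then not finitely generated.

A word is a reduced word of a fully commutative element if no commutation equivalent word contains a square or a braid word $w_{st}$ [S1]. Call a pair of consecutive occurrences of a letter *tight* if exactly one letter between them fails to commute with it. A braid word of length $m$ requires $m-2$ successively interlacing tight pairs. In the words below, any two equal letters are separated by a letter that does not commute with them, so no square can arise.

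**Type $Z_3$.** Let $m_{ab}=3$ and $m_{bc}=7$, and put $w_m=(abcbc)^mb$. No $a$-pair is tight, and every $b$-pair encloses a $c$. So neither $aba$ nor $bab$ can arise. A braid word of length seven needs two successive tight $b$-pairs followed by a $c$. Two successive tight $b$-pairs occur only at the very end of the word. Hence $w_m\in FC$. Its subword in the letters $a,b$ is $(abb)^mb$.

**Type $Z_6$.** Number the nodes $1,\dots,6$ along the path, so that $m_{34}=4$. Put
$$w_m=(343625434125)^m\,3436543.$$
The tight pairs are those of $343$ and $434$ in each period, and those of $343$ and $36543$ in the final block. All involve the edge $\{3,4\}$, and no tight $3$-pair interlaces a tight $4$-pair. Hence $w_m\in FC$. Its subword in the letters $2,3$ is $(33232)^m333$.

The subword in two noncommuting letters is the same for all reduced words of a fully commutative element. In each type, none of the subwords found above is a prefix of another. So no $w_m$ is a left factor of another. ∎
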